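\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\tls}{{\rm t}_{\textsc{ls}}}
\newcommand{\tmls}{{\rm t}_{\textsc{mls}}}
\newcommand{\tp}{{\rm t}_{\textsc{rel}}}
\newcommand{\EE}{{\mathbf{E}}}
\newcommand{\Var}{{\mathrm{Var}}}
\newcommand{\Ent}{{\mathrm{Ent}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pmax}{\pi_{\max}}
\title{The optimal cost of upgrading MLSI to LSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a reversible Markov chain on a finite set, the modified log-Sobolev inequality (MLSI) implies the log-Sobolev inequality (LSI), with a loss in the constant that depends on the smallest non-zero transition probability $p$. The best previous bound on this loss was $15\log(1/p)$. We prove that its worst-case value is $\log(1/p)+\log\log(1/p)+1+o(1)$ as $p\to0$. If no state carries more than half of the stationary mass, we show that only the jump chain matters, so that the holding rates may be arbitrary. For each sparsity of the jump chain, we then compute the optimal constant exactly in the limit of small atoms. Finally, we remove the reversibility assumption, in which case the optimal cost becomes $2\log(1/p)+2\log\log(1/p)+o(1)$, with $p$ measured on the time reversal. The upper bounds come from viewing the regularization of Tikhomirov and Youssef as the solution of an obstacle problem.
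\end{abstract}
\tableofcontents

\section{Introduction}
The \emph{log-Sobolev inequality} (LSI) and the \emph{modified log-Sobolev inequality} (MLSI) are two standard routes to concentration and mixing estimates. The first governs the hypercontractivity of a Markov semi-group, and the second its entropy decay. They coincide for diffusions. For Markov chains LSI is stronger, but Salez, Tikhomirov and Youssef \cite{STY} discovered that it can be recovered from MLSI at a cost which is only logarithmic in the sparsity of the chain. This paper determines that cost.

\subsection{Setup}
Let $Q$ be an irreducible Markov generator on a finite set $\cX$ with $|\cX|\ge2$, and let $\pi$ be its stationary law. Unless stated otherwise, $Q$ is reversible. We write $E:=\{(x,y)\colon Q(x,y)>0\}$, $Q(x):=\sum_{y\ne x}Q(x,y)$, $c(x,y):=\pi(x)Q(x,y)$ and $\pmax:=\max_x\pi(x)$. The Dirichlet form is
\[
\cE(f,g):=\sum_{(x,y)\in E}c(x,y)f(x)\bigl(g(x)-g(y)\bigr).
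\]
Expectations are taken under $\pi$, and $\Ent(f):=\EE[f\log f]-\EE[f]\log\EE[f]$. We let $\tls$, $\tmls$ and $\tp$ be the smallest constants such that, for all $f\colon\cX\to(0,\infty)$,
\[
\Ent(f)\le\tls\,\cE(\sqrt f,\sqrt f),\qquad \Ent(f)\le\tmls\,\cE(f,\log f),\qquad \Var(f)\le\tp\,\cE(f,f).
\]
They satisfy $2\tp\le4\tmls\le\tls$, and $\tls/\tmls$ is unbounded even on two points; see \cite{BT,DSC}. We use two measures of sparsity:
\begin{equation}\label{def:pq}
p:=\frac12\wedge\min_{(x,y)\in E}\frac{Q(x,y)}{Q(x)\vee Q(y,x)},\qquad
q:=\frac12\wedge\min_{(x,y)\in E}\frac{Q(x,y)}{Q(x)}.
\end{equation}
The cap at $1/2$ matters only when $|\cX|=2$. The parameter $p$ is that of \cite{STY}. The parameter $q\ge p$ depends on the jump chain alone.

The main theorem of \cite{STY} states that $\tls\le20\,\tmls\log(1/p)$. Its proof refines a regularization procedure due to Tikhomirov and Youssef \cite{TY}. Salez and Youssef \cite[Theorem 2]{SY} later showed, by studying extremizers, that $\tls\le15\,\tmls\log d$ when $Q=T-I$ for a stochastic matrix $T$ with smallest non-zero entry $1/d\le1/2$. In that setting $p\ge1/d$. We know of no better general bound. Both papers note that the logarithmic order is correct, but neither identifies the optimal factor.

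\subsection{Main results}
Our first result gives this factor up to a vanishing additive error.

\begin{theorem}[Optimal cost of the upgrade]\label{th:main}
Write $L:=\log(1/p)$. Every reversible generator satisfies
\[
\tls\le\bigl(L+\log L+1+\varepsilon(p)\bigr)\,\tmls,
\]
where $\varepsilon(p)\le6$ for all $p$, and $\varepsilon(p)=O(\frac{\log L}{L})$ as $p\to0$. If $\pmax\le1/2$, the same holds with $q$ in place of $p$. Conversely, for every large $d$ there is a graph of maximum degree $d$ whose simple random walk, for which $p=q=1/d$, satisfies
\[
\tls\ge\bigl(L+\log L+1-O(1/L)\bigr)\,\tmls.
\]
\end{theorem}

Since $L\ge\log2$, we have $L+\log L+7\le2L+6\le11L$. Thus Theorem \ref{th:main} improves on \cite{STY} and \cite{SY} for every value of $p$. Some restriction on $\pmax$ is needed in order to use $q$, because all two-point chains have $q=1/2$.

One may also ask for the exact constant at a fixed sparsity. For $q\in(0,1/2]$ and $\epsilon>0$, let $\Phi(q,\epsilon)$ be the supremum of $\tls/\tmls$ over all reversible chains with $Q(x,y)\ge qQ(x)$ on $E$ and $\pmax\le\epsilon$. Set $\Psi(1/2):=4$ and, for $q<1/2$,
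\begin{equation}\label{def:Psi}
\Psi(q):=\frac{b}{b-1}\,\min_{u>b}\frac{(u-1)\log u}{u-b},\qquad\text{where}\quad b:=\frac{1-q}{q}.
\end{equation}

\begin{theorem}[The exact constant]\label{th:exact}
For every $q\in(0,1/2]$, we have
\[
\lim_{\epsilon\to0}\Phi(q,\epsilon)=\Psi(q).
\]
Moreover, $\Psi(q)\le\Phi(q,1/2)\le\Psi(q)+O(q^{1/21})$ as $q\to0$.
\end{theorem}

\begin{remark}[Finite size]
We have not optimized the exponent $1/21$, and we do not compute $\Phi(q,\epsilon)$ at fixed $\epsilon$. It can exceed $\Psi(q)$. Indeed, simple random walk on the triangle has $q=1/2$ and $\tls=2\log2>4/3=2\tp$ \cite{DSC}. If we had $\tls=4\tmls$, then $\tmls>\tp/2$, so by compactness MLSI would have a non-constant extremizer $f$. But then $\cE(f,\log f)>4\cE(\sqrt f,\sqrt f)$, which forces $\tls>4\tmls$.
\end{remark}

\subsection{Application to bounded-degree graphs}
Consider a finite connected graph of maximum degree $d\ge2$, and let a walker jump to a uniformly chosen neighbor at an arbitrary site-dependent rate. This includes simple random walk and trap models, and every fully supported law $\pi$ arises in this way. The parameter $p$ is small as soon as two neighbors have very different masses, so the earlier bounds degenerate. On the other hand, $q=1/d$ for all choices of rates.

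\begin{corollary}[Arbitrary holding rates]
If $\pmax\le1/2$, such a walk satisfies
\[
4\le\tls/\tmls\le\log d+\log\log d+7.
\]
If $d=3$ and $\pmax$ is smaller than a universal constant, then $4\le\tls/\tmls\le4.16$.
\end{corollary}

The second claim follows by taking $u=4$ in (\ref{def:Psi}), which gives $\Psi(1/3)\le3\log4<4.16$. Hence, for simple random walk on any large graph of maximum degree $3$, the diffusion identity $\tls=4\tmls$ holds to within four percent.

\subsection{Extension to non-reversible chains}
The three constants make sense for any irreducible generator, and $\cE(f,\log f)$ is still the rate at which the law $f\pi$ dissipates relative entropy. We extend the sparsity parameters by
\begin{equation}\label{def:pqnr}
q:=\frac12\wedge\min_{(x,y)\in E}\frac{c(x,y)}{\pi(y)Q(y)},\qquad p:=q\wedge\min_{(x,y)\in E}\frac{\pi(x)}{\pi(y)}.
\end{equation}
These agree with (\ref{def:pq}) under reversibility. In general, $q$ is the sparsity of the \emph{time-reversed} jump chain.

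\begin{theorem}[Dropping reversibility]\label{th:nonrev}
Write $L:=\log(1/p)$, with $p$ as in (\ref{def:pqnr}). Every irreducible generator satisfies
\[
\tls\le2\bigl(L+\log L+\varepsilon(p)\bigr)\,\tmls,
\]
where $\varepsilon(p)\le6$ for all $p$, and $\varepsilon(p)=O(\frac{\log L}{L})$ as $p\to0$. If $\pmax\le1/2$, the same holds with $q$ in place of $p$. Conversely, for every large $d$ there is a chain with $p=q=1/d$ and $\tls\ge2(L+\log L-O(1/L))\,\tmls$.
\end{theorem}

A non-reversible bound with prefactor $30$ is noted in \cite{SY}. It involves the sparsity of the additive reversibilization, which can be tiny even when $p$ is of order one.

The time reversal in (\ref{def:pqnr}) is necessary. On $\{0,\dots,n\}$, take $Q=T-I$ with $T(k,0)=T(k,(k+1)\wedge n)=1/2$. By convexity and data processing, one step of $T$ at least halves the relative entropy, so $\tmls\le2$. Yet $\pi(n)=2^{-n}$, and testing LSI on $\mathbf 1_{\{n\}}$ gives $\tls\ge n\log2$.

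\section{Proof of the upper bounds}
We regularize observables as in \cite{TY,STY}. Those papers estimate the effect of the regularization by summing over paths. We will instead show that the regularized function minimizes a convex functional, and this leads to sharp constants.

\subsection{The regularization trick}\label{sec:reg}
Fix $r>1$. A function $f\colon\cX\to(0,\infty)$ is \emph{$r$-regular} if $f(x)\le rf(y)$ for all $(x,y)\in E$. Every $f>0$ has a smallest $r$-regular majorant, namely
\[
f_\star(y):=\max_{z\in\cX}r^{-{\rm dist}(z,y)}f(z),
\]
where ${\rm dist}(z,y)$ is the length of a shortest path from $z$ to $y$ in $(\cX,E)$. The tangent at $r$ to the convex function $u\mapsto(u-1)\log u$ is $u\mapsto\alpha u-\beta$, where
\[
\alpha=\alpha(r):=\log r+1-\frac1r,\qquad\beta=\beta(r):=\log r+r-1.
\]
We also set
\begin{align}
\sigma(r)&:=q\beta-(1-q)\alpha\ \ge\ qr-\log r-1,\label{def:sigma}\\
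H(r)&:=\frac{\alpha\beta}{\beta-\alpha}\ =\ \log r+1+\frac{2\log r}{r-1}+\frac{r\log^2r}{(r-1)^2}.\label{def:H}
\end{align}
The last two terms in (\ref{def:H}) decrease with $r$, and their sum is below $1/2$ for $r\ge75$. The upper bounds rest on the following two estimates, valid for all $f\colon\cX\to(0,\infty)$.

\begin{proposition}[Comparison of Dirichlet forms]\label{pr:dirichlet}
We have
\[
\cE(f_\star,\log f_\star)+\sigma(r)\sum_{y\in\cX}\pi(y)Q(y)\bigl(f_\star(y)-f(y)\bigr)\le H(r)\,\cE(\sqrt f,\sqrt f).
\]
\end{proposition}

\begin{proposition}[Comparison of entropies]\label{pr:entropy}
For every $K>0$,
\begin{equation}\label{ent1}
(1-e^{-K})\Ent(f)\le\Ent(f_\star)+K\,\EE[f_\star-f].
\end{equation}
Moreover, if $pr\ge1$, then every state $o\in\cX$ satisfies
\begin{equation}\label{ent2}
\pi(o)\bigl(f_\star(o)-f(o)\bigr)\le\frac{\Ent(f)}{pr\log(1/p)}.
\end{equation}
\end{proposition}

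The added mass $f_\star-f$ is a loss in (\ref{ent1}) and a gain in Proposition \ref{pr:dirichlet}. To offset one against the other, we test the Poincar\'e and log-Sobolev inequalities on $\mathbf 1_{\{y\}}$, which is allowed by continuity. Since $\tp\le2\tmls$, this gives
\begin{equation}\label{rates}
2\tmls\,Q(y)\ge1-\pi(y),\qquad\tls\,Q(y)\ge\log\frac1{\pi(y)}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Suppose that $r>1$ and $K>0$ satisfy
\begin{equation}\label{cond}
pr\ge\log r+1+4K.
\end{equation}
Then $\sigma(r)\ge4K$, so (\ref{rates}) gives $K\le\tmls\,\sigma(r)Q(y)$ whenever $\pi(y)\le1/2$. At most one state has mass above $1/2$, and for that state we use (\ref{ent2}). Applying MLSI to $f_\star$ in (\ref{ent1}), and then Proposition \ref{pr:dirichlet}, we obtain
\begin{equation}\label{master}
\Bigl(1-e^{-K}-\frac{K}{prL}\Bigr)\tls\le H(r)\,\tmls.
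\end{equation}

First take $r=e^4L/p\ge75$ and $K=3+\log L$. Since $\log L\le L-1$ and $L\ge\log2$, we have $K\le4L$, and the right-hand side of (\ref{cond}) is at most $6L+12\le e^4L$. Thus (\ref{master}) applies. As $e^{-3}+4e^{-4}\le1/8$, it yields
\[
\Bigl(1-\frac1{8L}\Bigr)\tls\le\Bigl(L+\log L+\frac{11}2\Bigr)\tmls.
\]
Because $(L+\log L+7)/(8L)\le11/8<3/2$, we get $\tls\le(L+\log L+7)\,\tmls$.

For large $L$, take instead $r=(L+10\log L)/p$ and $K=2\log L$. Then (\ref{cond}) holds, the bracket in (\ref{master}) is $1-O(L^{-2}\log L)$, and $H(r)=L+\log L+1+O(L^{-1}\log L)$, as required. If $\pmax\le1/2$, then (\ref{ent2}) is not needed and the whole argument runs with $q$ in place of $p$.
\end{proof}

\begin{proof}[Proof that $\lim_{\epsilon\to0}\Phi(q,\epsilon)\le\Psi(q)$]
We have $\alpha(1)=\beta(1)=0$ and $\beta'(r)/\alpha'(r)=r$, so $\beta/\alpha$ increases from $1$ to $\infty$ on $(1,\infty)$. For $q<1/2$, let $r_q$ solve $\beta=b\alpha$, and set $r_{1/2}:=1$. Then $\sigma(r)>0$ for $r>r_q$. When $q<1/2$, the tangent inequality at $r_q$ reads $(u-1)\log u\ge\alpha(r_q)(u-b)$, with equality at $u=r_q$. Hence $r_q>b$, the minimum in (\ref{def:Psi}) equals $\alpha(r_q)$, and
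\begin{equation}\label{PsiH}
\Psi(q)=\frac{b}{b-1}\,\alpha(r_q)=H(r_q).
\end{equation}
Likewise $\Psi(1/2)=H(1+)$. Now fix $r>r_q$ and $K>0$. Combining (\ref{ent1}), Proposition \ref{pr:dirichlet} and the second bound in (\ref{rates}), we find
\[
(1-e^{-K})\,\tls\le H(r)\max\Bigl\{\tmls,\ \frac{K\,\tls}{\sigma(r)\log(1/\pmax)}\Bigr\}.
\]
When $\pmax$ is small enough in terms of $q,r,K$, this is possible only if the maximum is $\tmls$. Therefore $\lim_{\epsilon\to0}\Phi(q,\epsilon)\le H(r)/(1-e^{-K})$. Let $K\to\infty$ and $r\downarrow r_q$.
\end{proof}

\subsection{Comparing Dirichlet forms (Proposition \ref{pr:dirichlet})}\label{sec:dirichlet}
We replace $(u-1)\log u$ by its tangent beyond $r$. More precisely, for $F\colon\cX\to(0,\infty)$, let
\[
\cF(F):=\sum_{(x,y)\in E}c(x,y)F(y)\,j\Bigl(\frac{F(x)}{F(y)}\Bigr),\qquad
j(u):=\begin{cases}0&\text{if }u\le1,\\(u-1)\log u&\text{if }1\le u\le r,\\\alpha u-\beta&\text{if }u\ge r.\end{cases}
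\]
The function $j$ is convex and $C^1$. By reversibility, $\cF(F)=\cE(F,\log F)$ when $F$ is $r$-regular. The benefit of the truncation is that the next bound requires no regularity.

\begin{lemma}\label{lm:trunc}
For all $F>0$, we have $\cF(F)\le H(r)\,\cE(\sqrt F,\sqrt F)$.
\end{lemma}
\begin{proof}
For real numbers $A<B$ and $u>0$,
\begin{equation}\label{square}
\frac{AB}{B-A}(\sqrt u-1)^2-(Au-B)=\frac{(A\sqrt u-B)^2}{B-A}\ge0.
\end{equation}
Taking $(A,B)=(\alpha,\beta)$ shows that $j(u)\le H(r)(\sqrt u-1)^2$ for $u\ge r$. This extends to $1<u\le r$ because, as observed in \cite{STY}, the ratio $(u-1)\log u/(\sqrt u-1)^2=\log u\,\coth(\frac14\log u)$ increases there. To conclude, use $\cE(\sqrt F,\sqrt F)=\sum_Ec(x,y)(\sqrt{F(x)}-\sqrt{F(y)})_+^2$.
\end{proof}

Call an edge $(x,y)\in E$ \emph{steep} for $F$ if $F(x)>rF(y)$, and write $\partial_y$ for the derivative with respect to $F(y)$.

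\begin{lemma}\label{lm:steep}
If $(x,y)$ is steep for $F$, then $\partial_y\cF(F)\le-\sigma(r)\pi(y)Q(y)$.
\end{lemma}
\begin{proof}
With $k(u):=j(u)-uj'(u)$, we have
\begin{equation}\label{deriv}
\partial_y\cF(F)=\sum_{z\ne y}c(y,z)\,j'\Bigl(\frac{F(y)}{F(z)}\Bigr)+\sum_{z\ne y}c(z,y)\,k\Bigl(\frac{F(z)}{F(y)}\Bigr).
\end{equation}
By convexity, $j'\le\alpha$ and $k\le0$. The term $z=x$ vanishes in the first sum, and equals $-\beta c(y,x)$ in the second. Hence $\partial_y\cF(F)\le\pi(y)[\alpha Q(y)-(\alpha+\beta)Q(y,x)]$, and $Q(y,x)\ge qQ(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dirichlet}]
Fix $s<\sigma(r)$, and let $F$ minimize
\[
\cF(F)+s\sum_y\pi(y)Q(y)F(y)
\]
over the compact set $\{f\le F\le f_\star\}$. If some edge $(x,y)$ were steep, we would have $F(y)<F(x)/r\le f_\star(x)/r\le f_\star(y)$. We could then raise $F(y)$ slightly, and by Lemma \ref{lm:steep} this would decrease the objective. So $F$ is an $r$-regular majorant of $f$, which forces $F=f_\star$. Comparing the objective at $f_\star$ and at $f$ gives
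\[
\cE(f_\star,\log f_\star)+s\sum_y\pi(y)Q(y)\bigl(f_\star(y)-f(y)\bigr)\le\cF(f).
\]
It remains to apply Lemma \ref{lm:trunc} and let $s\uparrow\sigma(r)$.
\end{proof}

\subsection{Comparing entropies (Proposition \ref{pr:entropy})}
Let $\eta(u):=u\log u-u+1\ge0$, so that $\Ent(f)=\EE[\eta(f)]$ when $\EE[f]=1$. By convexity,
\begin{equation}\label{young}
\eta(u)\ge su+1-e^s\qquad(u>0,\ s\in\mathbb R).
\end{equation}
In particular, $\Ent(g)\ge\EE[gh]$ whenever $g>0$ and $\EE[e^h]\le1$.

\begin{proof}[Proof of Proposition \ref{pr:entropy}]
By homogeneity, assume that $\EE[f]=1$. The proof of (\ref{ent1}) is taken from \cite{TY} and \cite[Section 2.3]{STY}, with a free parameter added. Let $\delta:=e^{-K}$ and
\begin{equation}\label{def:h}
h:=\log\bigl(\delta+(1-\delta)f\bigr).
\end{equation}
Then $\EE[e^h]=1$, $h\ge(1-\delta)\log f$ and $h\ge-K$. Consequently,
\[
\Ent(f_\star)\ge\EE[f_\star h]\ge(1-\delta)\Ent(f)-K\,\EE[f_\star-f].
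\]

For (\ref{ent2}), we may assume that $f_\star(o)=r^{-\ell}f(z)$ with $\ell={\rm dist}(z,o)\ge1$. Every edge $(x,y)$ satisfies $\pi(x)\ge p\,\pi(y)$, so $\pi(z)\ge p^\ell\pi(o)$. Using (\ref{young}) with $s=L$ at $z$ and $s=-L$ at $o$, where $L=\log(1/p)$, we get
\[
\frac{\Ent(f)}{\pi(o)}\ge p^\ell\eta(f(z))+\eta(f(o))\ge L\bigl((pr)^\ell f_\star(o)-f(o)\bigr)+(1-p)(1-p^{\ell-1}).
\]
Since $pr\ge1$, the right-hand side is at least $prL\,(f_\star(o)-f(o))$.
\end{proof}

\subsection{The error term in Theorem \ref{th:exact}}
We now prove that $\Phi(q,1/2)\le\Psi(q)+O(q^{1/21})$. Here $L:=\log(1/q)$ is large and $\pmax\le1/2$, so that $\tmls Q(y)\ge1/4$ for all $y$. Set
\[
\delta:=q^{1/10},\qquad K:=\log(1/\delta),\qquad r:=r_q\,e^{\sqrt\delta}.
\]
We have $2qr_q\ge q\beta(r_q)\ge(1-q)\log b=(1-o(1))L$. Viewed as a function of $\log r$, the quantity $\sigma$ therefore has derivative at least $qr_q-2\ge1$ beyond $r_q$, while $H$ has derivative at most $1$. It follows that $\sigma(r)\ge\sqrt\delta$ and $H(r)\le\Psi(q)+\sqrt\delta$.

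Fix $f>0$ with $\EE[f]=1$. Put $\mu:=\EE[f_\star]$ and $U:=\tmls H(r)\cE(\sqrt f,\sqrt f)$. By Proposition \ref{pr:dirichlet},
\begin{equation}\label{mass}
0\le\mu-1\le4U/\sqrt\delta.
\end{equation}

\begin{lemma}
For $q$ small enough, we have $\Ent(f+\delta\mu)\le U$.
\end{lemma}
\begin{proof}
Let $F$ minimize $\tmls\cF(F)-\Ent(F)$ over $\{f+\delta\mu\le F\le f_\star+\delta\mu\}$, and suppose that $(x,y)$ is steep. The function $f_\star+\delta\mu$ is $r$-regular, so $F(y)$ can be raised, as before. The derivative of the objective in this direction is
\[
\tmls\,\partial_y\cF(F)+\pi(y)\log\frac{\EE[F]}{F(y)}.
\]
If $F(y)\ge\EE[F]$, it is negative by Lemma \ref{lm:steep}. Otherwise, $F(y)<\EE[F]\le2\mu$ while $\min F\ge\delta\mu$, so $\EE[F]/F(y)$ and all ratios $F(y)/F(z)$ are at most $2/\delta$. Then (\ref{deriv}) gives
\[
\partial_y\cF(F)\le\pi(y)Q(y)\bigl(\alpha(2/\delta)-q\beta(r)\bigr)\le-\Bigl(\frac9{10}-o(1)\Bigr)L\,\pi(y)Q(y),
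\]
and the derivative of the objective is at most $(-\frac9{40}+\frac1{10}+o(1))L\,\pi(y)<0$. Both cases contradict minimality. Thus $F$ is $r$-regular, and MLSI shows that the minimum is non-negative. In particular, $\Ent(f+\delta\mu)\le\tmls\cF(f+\delta\mu)$. This is at most $U$ by Lemma \ref{lm:trunc}, since adding a positive constant to $f$ does not increase $\cE(\sqrt f,\sqrt f)$.
\end{proof}

To remove the shift, take $h$ as in (\ref{def:h}). For $u\ge\delta$ we have $u-1-\log u\le7K\eta(u)$: compare second derivatives when $u\ge1/2$, and use $\eta(u)\ge1/7$ when $u\le1/2$. Since $\EE[e^h]=1$ and $\eta(e^h)\le\eta(f)$, we deduce that $-\EE[h]\le7K\Ent(f)$. Also $-\EE[h]\le K$. Therefore
\[
U\ge\EE[(f+\delta\mu)h]\ge(1-\delta-7K\delta)\Ent(f)-K\delta(\mu-1).
\]
In view of (\ref{mass}), this gives $(1-\delta-7K\delta)\,\tls\le(1+4K\sqrt\delta)(\Psi(q)+\sqrt\delta)\,\tmls$. Taking $u=2b$ in (\ref{def:Psi}) shows that $\Psi(q)=O(L)$. Hence $\tls/\tmls\le\Psi(q)+O(L^2q^{1/20})$, which suffices.

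\subsection{Dropping reversibility}
We turn to the upper bound in Theorem \ref{th:nonrev}. With the definitions (\ref{def:pqnr}), the proofs of Proposition \ref{pr:entropy} and of (\ref{rates}) are unchanged; recall that $\tp\le2\tmls$ comes from linearizing MLSI around constants. By stationarity,
\begin{equation}\label{nrforms}
\cE(F,\log F)=\sum_{(x,y)\in E}c(x,y)F(y)\,\eta\Bigl(\frac{F(x)}{F(y)}\Bigr),\qquad
\cE(g,g)=\frac12\sum_{(x,y)\in E}c(x,y)\bigl(g(x)-g(y)\bigr)^2.
\end{equation}
We accordingly redefine $j(u):=\eta(u)$ for $u\le r$ and $j(u):=u\log r-(r-1)$ for $u\ge r$. Let
\[
G(u):=\frac{(u-1)\log u}{u-1-\log u}=\log u+\frac{\log^2u}{u-1-\log u},\qquad G(1):=2.
\]
This function is positive and increasing, because $1/G(e^s)=1/s-1/(e^s-1)$ has derivative $(2\sinh\frac s2)^{-2}-s^{-2}<0$. Applying (\ref{square}) with $A=\log(u\wedge r)$ and $B=(u\wedge r)-1$, we obtain
\begin{equation}\label{etaG}
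j(u)\le G(r)(\sqrt u-1)^2\qquad(u>0).
\end{equation}
So Lemma \ref{lm:trunc} holds with $2G(r)$ in place of $H(r)$. In (\ref{deriv}) we now have $j'\le\log r$ and $k(u)=1-(u\wedge r)$. The flows into and out of $y$ both equal $\pi(y)Q(y)$, so Lemma \ref{lm:steep} holds with $\sigma(r):=qr-\log r-1$.

Proposition \ref{pr:dirichlet} follows with these new constants, and (\ref{cond}) implies (\ref{master}) with $2G(r)$ in place of $H(r)$. Finally, $G(r)\le\log r+1/2$ for $r\ge75$, and $G(r)=\log r+O(r^{-1}\log^2r)$ as $r\to\infty$. The two choices of $(r,K)$ made in Section \ref{sec:reg} now give the stated bounds.

\section{Proof of the lower bounds}
Each example consists of a small set which is slow to escape, and whose surroundings expand quickly. The main task is to bound $\tmls$ from above without losing a constant factor.

\subsection{A criterion}
We describe a chain by masses $m(x)\ge1$ and flows $w(x,y)\ge0$, such that the flows into and out of each $x$ are equal and at most $m(x)$. We set $Q(x,y):=w(x,y)/m(x)$ and $Z:=\sum_xm(x)$, so that $\pi=m/Z$ and $c=w/Z$. The chains depend on an index $n$, and $Z\to\infty$ as $n\to\infty$. A \emph{test function} is a fixed non-zero function $g\ge0$, supported on a finite set whose masses and incident flows do not depend on $n$ for large $n$. The ratio $\rho(g):=\EE[g^2]/\cE(g,g)$ is then independent of $n$.

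\begin{lemma}\label{lm:criterion}
Suppose that there are $\lambda>0$ and $C\ge4$, independent of $n$, such that $\tp\le C$ and
\begin{equation}\label{hardy}
\cE(F,\log F)\ge\lambda\,\EE[F\mathbf 1_S]-CR\,\pi(S),\qquad S:=\{F>R\},
\end{equation}
for all $R\ge C$ and all $F>0$ with $\EE[F]=1$. Then $\liminf_n\tls/\tmls\ge\lambda\rho(g)$ for every test function $g$.
\end{lemma}
\begin{proof}
Let $M:=\log Z$. Jensen's inequality gives $\Ent(g^2)\ge\EE[g^2]\log(1/\pi(g>0))$, whence $\liminf_n\tls/M\ge\rho(g)$. It remains to show that $\limsup_n\tmls/M\le1/\lambda$. Fix $F>0$ with $\EE[F]=1$. Using $\log u\ge2(1-u^{-1/2})$ in the last step, we have
\[
D:=\EE[(\sqrt F-1)^2]\le2\Var(\sqrt F)\le2C\,\cE(\sqrt F,\sqrt F)\le C\,\cE(F,\log F).
\]
Since $\int_C^\infty\pi(F>R)\,{\rm d}R\le\EE[F\mathbf 1_{F>4}]\le4D$, some $R\in[C,Ce^{\sqrt M}]$ satisfies $R\,\pi(S)\le4D/\sqrt M$. On $S$ we have $\eta(F)\le MF$, because $1\le F\le Z$. Outside $S$ we have $\eta(F)\le(\log R+2)(\sqrt F-1)^2$, by (\ref{etaG}) with $r=R$ and the bound $G(R)\le\log R+2$. With (\ref{hardy}), this gives
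\[
\Ent(F)\le\frac M\lambda\Bigl(\cE(F,\log F)+\frac{4CD}{\sqrt M}\Bigr)+\bigl(\sqrt M+\log C+2\bigr)D.
\]
The right-hand side is at most $(M/\lambda+o(M))\,\cE(F,\log F)$, uniformly in $F$.
\end{proof}

To check (\ref{hardy}) we bound each edge term by a linear function, as in the classical proof of Hardy inequalities. Suppose that some edges carry real \emph{labels} $s(x,y)$, bounded uniformly in $n$. Define the \emph{score} of a state $y$ by
\[
W(y):=\sum_zw(y,z)s(y,z)+\sum_xw(x,y)\bigl(1-e^{s(x,y)}\bigr),
\]
where the sums run over labeled edges. In the first formula of (\ref{nrforms}), every summand is non-negative. By (\ref{young}), that of a labeled edge is at least $c(x,y)[s(x,y)F(x)+(1-e^{s(x,y)})F(y)]$. We use this bound on the labeled edges that meet $S$. Their total $c$-weight is at most $2\pi(S)$, and $F\le R$ outside $S$. So the labeled edges contribute at least
\begin{equation}\label{score}
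\frac1Z\sum_{y\in S}W(y)F(y)-C'R\,\pi(S)
\end{equation}
to $\cE(F,\log F)$, with $C'$ independent of $n$. We say that a two-way edge is \emph{tilted by $r$} from $x$ to $y$ if $s(x,y)=-s(y,x)=\log r$. Per unit of flow, this adds $\alpha(r)$ to $W(x)$ and subtracts $\beta(r)$ from $W(y)$.

\subsection{Birth-and-death chains (Theorem \ref{th:exact})}
We must show that $\Phi(q,\epsilon)\ge\Psi(q)$ for every $\epsilon>0$. For $q=1/2$, take a long cycle and use $\tls\ge4\tmls$. For $q<1/2$, fix an integer $N\ge1/\epsilon$ and a number $\kappa\in(0,1-2q)$. On the path $\{0,\dots,n+N\}$, let
\[
w(k,k+1)=w(k+1,k):=b^{k\wedge n}.
\]
Set $m(0):=1/\kappa$, and let $m(k)$ be the total flow out of $k$ for $k\ge1$. All jump probabilities are at least $q$, and $\pmax\le1/N$ for large $n$.

We recall Cheeger's inequality \cite[Chapter 13]{LP}: a reversible chain with total rates at most $1$ has $\tp\le2/\phi^2$ as soon as $c(A,A^c)\ge\phi\,(\pi(A)\wedge\pi(A^c))$ for all $A$. Here the ratio $w(k,k+1)/m(\{0,\dots,k\})$ is bounded below uniformly in $k$ and $n$. We apply this to the largest element $k$ of whichever of $A,A^c$ misses $n+N$, and conclude that $\tp$ is bounded in $n$.

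Let $r$ solve $\beta(r)/\alpha(r)=b-\kappa/q$, which is larger than $1$. Tilt every edge by $r$ from $k$ to $k+1$. Then $W(0)=\alpha(r)$, and for $1\le k<n$ we have $m(k)=b^{k-1}/q$ and $W(k)=b^k\alpha(r)-b^{k-1}\beta(r)$. In other words,
\[
W(k)=\kappa\,\alpha(r)\,m(k)\qquad(0\le k<n).
\]
The states $k\ge n$ have $\pi(k)$ bounded below, and $F\le1/\pi$, so they lie outside $S$ when $C$ is large. Thus (\ref{score}) gives (\ref{hardy}) with $\lambda=\kappa\alpha(r)$. The test function $g(k):=(b^{-k}-b^{-\ell})_+$ satisfies $Z\cE(g,g)\le1-1/b$ and $Z\EE[g^2]\ge(1-b^{-\ell})^2/\kappa$. By Lemma \ref{lm:criterion},
\[
\Phi(q,\epsilon)\ge\frac b{b-1}\,\alpha(r)\,(1-b^{-\ell})^2.
\]
As $\ell\to\infty$ and $\kappa\to0$, the right-hand side tends to $\Psi(q)$ by (\ref{PsiH}). This completes the proof of Theorem \ref{th:exact}.

\subsection{Simple random walks (Theorem \ref{th:main})}
Fix a large $d$. Friedman's theorem \cite{F} provides $(d-1)$-regular graphs $\Gamma_n$ of diverging size whose second adjacency eigenvalue is at most $2\sqrt{d-2}+o(1)$. We may thus assume that their simple random walks have spectral gap at least $1/2$. Give each edge of $\Gamma_n$ unit flow in both directions. Our last two examples attach a fixed finite gadget to $\Gamma_n$, and all their masses lie in $[1,d]$, those of $\Gamma_n$ being at least $d-1$. Two facts hold for both.

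First, $\tp$ is bounded in $n$. Indeed, $\Var(g)\le\EE[(g-\bar g)^2]$, where $\bar g$ is the uniform average of $g$ over $\Gamma_n$. The vertices of $\Gamma_n$ are handled by its spectral gap, and each gadget vertex by a path of bounded length to $\Gamma_n$.

Second, for $R\ge4$ and large $n$, Markov's inequality shows that $S$ contains at most half of $\Gamma_n$. The function $\varphi:=(\sqrt F-\sqrt R)_+$ then satisfies $\sum_{\{x,y\}}(\varphi(x)-\varphi(y))^2\ge\frac{d-1}4\sum_y\varphi(y)^2$, the sums running over the edges and vertices of $\Gamma_n$. Now $(u-v)\log\frac uv\ge4(\sqrt u-\sqrt v)^2$, and $\varphi^2\ge F/2-R$. So the edges of $\Gamma_n$ contribute at least
\[
\frac{d-1}{2Z}\sum_{y\in S\cap\Gamma_n}F(y)-R\,\pi(S)
\]
to $\cE(F,\log F)$. We leave these edges unlabeled, and may therefore add $(d-1)/2$ to the score of every vertex of $\Gamma_n$ in (\ref{score}). In both examples we use
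\[
r_0:=d(\log d-2),\qquad r_1:=d/4.
\]

For Theorem \ref{th:main}, take a clique on vertices $o_1,\dots,o_d$. Join each $o_i$ to a new vertex $v_i$, and each $v_i$ to $d-1$ vertices of $\Gamma_n$, using no vertex of $\Gamma_n$ twice. With unit flows and masses equal to degrees, this is simple random walk on a graph of maximum degree $d$. Tilt by $r_0$ from $o_i$ to $v_i$, and by $r_1$ from $v_i$ to $\Gamma_n$. The scores satisfy
\begin{align*}
W(o_i)&=\alpha(r_0),\\
W(v_i)&=(d-1)\alpha(r_1)-\beta(r_0)\ \ge\ (2-\log4)d-O(\log d),\\
W(y)&\ge(d-1)/2-\beta(r_1)\ \ge\ d/4-O(\log d)\qquad(y\in\Gamma_n).
\end{align*}
For large $d$, all of them are at least $\alpha(r_0)$, so (\ref{hardy}) holds with $\lambda=\alpha(r_0)/d$. The indicator $g$ of the clique has $\rho(g)=d$. Lemma \ref{lm:criterion} gives
\[
\liminf_n\frac{\tls}{\tmls}\ge\alpha(r_0)=\log d+\log\log d+1-O\Bigl(\frac1{\log d}\Bigr).
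\]

\subsection{Directed walks (Theorem \ref{th:nonrev})}
Let $\ell:=\lfloor d^{1/3}\rfloor$, and pick distinct vertices $z_1,\dots,z_d$ in $\Gamma_n$. Add new vertices $o,v,x_1,\dots,x_\ell$, and write $x_0:=z_d$ and $x_{\ell+1}:=o$. Add the following one-way edges, each with unit flow:
\[
\begin{array}{ll}
o\to v,&\text{with label }\log r_0;\\
v\to z_i\quad(1\le i\le d),&\text{with label }\log r_1;\\
z_i\to v\quad(1\le i<d),&\text{with label }0;\\
x_i\to x_{i+1}\quad(0\le i\le\ell),&\text{with label }i/(2\ell^2).
\end{array}
\]
The flows are balanced at every vertex. Set $m(o):=d$, and let all other masses be the out-degrees. Then $p=q=1/d$. Using $e^s\le1+s+s^2$ on $[0,1]$, we find
\[
W(o)\ge\log r_0-\frac1\ell,\qquad W(v)\ge(2-\log4)d,\qquad W(x_i)\ge\frac1{4\ell^2}\quad(1\le i\le\ell),
\]
and $W\ge d/4$ on $\Gamma_n$. Since $m(x_i)=1$ for $1\le i\le\ell$, condition (\ref{hardy}) holds for large $d$ with $\lambda=(\log r_0-1/\ell)/d$.

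Finally, let $g(x_i):=i/(\ell+1)$ for $1\le i\le\ell+1$, and $g:=0$ elsewhere. Then $Z\EE[g^2]\ge d$, while $Z\cE(g,g)=\frac12(1+\frac1{\ell+1})$ by (\ref{nrforms}). Lemma \ref{lm:criterion} yields
\[
\liminf_n\frac{\tls}{\tmls}\ge\frac{2(\log r_0-1/\ell)}{1+1/(\ell+1)}=2\log d+2\log\log d-O\Bigl(\frac1{\log d}\Bigr),
\]
which completes the proof of Theorem \ref{th:nonrev}.

\end{document}
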